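\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{$L^p$ Stability and Convergence of RBF Finite Differences and Collocation on Scattered Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite differences generated by radial basis functions (RBF-FD) and Kansa's collocation method lead to square, nonsymmetric linear systems. Their stability on scattered nodes is a long-standing problem. For polyharmonic kernels and arbitrary quasi-uniform nodes, we prove that the RBF-FD matrix of a second order elliptic operator satisfies the same $W^{2,p}$ and resolvent estimates as the operator. The stencils need only exceed a fixed size, independent of the number of nodes. No oversampling and no sign condition on the weights are required. With appended polynomials of degree $\ell$, the method converges uniformly with order $\ell-1$ and has no spurious unstable eigenvalues. We treat periodic problems and, by means of mirror nodes, Dirichlet and Neumann problems on smooth domains. In the periodic case we also prove stability and convergence of Kansa's method.
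\end{abstract}

\section{Introduction}
A convergence proof for a discretized differential equation has two parts, consistency and stability. For methods built from radial basis functions (RBFs), consistency follows from direct approximation theorems. Stability is an inverse estimate, since the derivatives of an RBF network $g$ have to be controlled by weaker information. The Bernstein inequalities of Narcowich, Ward, and Wendland \cite{nww} and of J.~P. Ward \cite{ward} bound $k$ derivatives of $g$ by $q^{-k}\norm{g}_{L^p}$, where $q$ is the separation radius of the centers; see \cite{hnrw,hrw,wenzel} for later developments. An elliptic equation $Lu=f$ calls for a stronger kind of estimate. Two derivatives of $g$ must be bounded by the values of $Lg$ at the centers alone, with no loss of a power of $q$.

The question goes back to 1990, when Kansa proposed collocating the equation at the centers of a network \cite{kansa}. The RBF-FD method \cite{ts,wf} is the sparse form of this idea. At each node one interpolates on a stencil of nearby nodes and applies $L$ to the interpolant. With polyharmonic kernels and appended polynomials, it has become a standard meshless method \cite{ffbb,bffb}. Its consistency is well understood \cite{ds}, but its stability is not, and Hon and Schaback showed that Kansa's matrix can even be singular \cite{hs}. Most convergence proofs therefore pass to an overdetermined system, as in \cite{schaback,cls} for collocation and \cite{tlh,davydov} for finite differences. Others use a discrete maximum principle \cite{dkl}, which requires weights of one sign off the diagonal and excludes high order. The closest result is that of Erb, Hangelbroek, Narcowich, Rieger, and Ward \cite{ehnrw}. They treat a class of rotation invariant operators on the sphere, using local Lagrange functions on stencils that grow logarithmically under refinement.

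In this paper we keep the square system, the usual RBF-FD weights, and a bounded number of nodes per stencil, and we allow variable coefficients. If $M$ is the resulting matrix on a quasi-uniform set $X$ of spacing $h$, our main inequality (Theorem \ref{thm:stab}) is
\begin{equation*}
 (1+\abs{\lambda})\norm{U}_{p,X}+\norm{U}_{2,p,X}\le C\norm{(\lambda-M)U}_{p,X},\qquad d<p<\infty .
\end{equation*}
Here the norms are discrete $L^p$ and $W^{2,p}$ norms, $\lambda$ ranges over the right half-plane away from the spectrum of $L$, and $C$ is independent of $h$ and $X$. It follows that RBF-FD with polynomials of degree $\ell$ converges uniformly with order $\ell-1$ (Theorem \ref{thm:conv}) and that the method of lines is stable (Corollary \ref{cor:heat}). The kernels include $\abs{x}^3$, $\abs{x}^4\log\abs{x}$, $\abs{x}^5$, and so on, in every dimension $d\ge2$. To our knowledge, this is the first convergence proof for square RBF-FD systems with bounded stencils on general quasi-uniform nodes. For periodic problems, the same theorems hold for Kansa's method.

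The results have two limitations. The threshold for the stencil size is not computed. Also, on a bounded domain we complete the stencils with mirror images of the nodes, and we assume that the normal is an eigenvector of the leading coefficient matrix on the boundary. This holds, for example, for convection-diffusion-reaction operators with scalar diffusivity. We make no claim about one-sided stencils or about Kansa's method on a bounded domain.

\subsection{Strategy}
Let $A$ be elliptic with constant coefficients. Then $\lambda-A$ maps a network generated by $\Phi$ to a network generated by $(\lambda-A)\Phi$ with the same centers. Collocation is therefore interpolation with a second kernel, and the $L^p$ stability of that interpolation gives
\begin{equation*}
 \norm{\nabla^2g}_{L^p}\le C\norm{(\lambda-A)g}_{L^p}\le C\norm{(\lambda-A)g}_{p,X}.
\end{equation*}
This way of viewing collocation appears in Arnold and Wendland's work on univariate splines \cite{aw} and underlies \cite{ehnrw}.

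We next compare the weights on a stencil of radius $Kh$ with those of global interpolation. For fixed $K$, their difference is of order $h^{-2}$ as an operator on $L^p$. However, it annihilates affine functions, and we will show that it is $O(K^{-\kappa})$ as an operator from $W^{2,p}$ to $L^p$, uniformly in $h$. This is why the stencils need not grow. Finally, we freeze coefficients and patch local solutions together to obtain a right inverse of $\lambda-M$. Since the matrix is square, this is its inverse.

\subsection{Notation and Formulas}
Throughout, $d\ge2$ and $d<p<\infty$. We write $\Pi_\ell$ for the polynomials of degree at most $\ell$, $B(x,r)$ for open balls, and $\br{x}=(1+\abs{x}^2)^{1/2}$. Functions may be complex valued.

A set $X$ is \emph{$\rho$-uniform in $D$ at scale $h$} if its points are at least $h/\rho$ apart and every point of $D$ is within $\rho h$ of $X$, where $\rho\ge1$. This is the usual notion of quasi-uniformity. Such a set can be \emph{completed} by adding those points of a cubic grid of mesh $h$ that are farther than $\rho h$ from $X$. The result is $(\rho+\sqrt d)$-uniform in $\R^d$ and has no new points in $D$. For sequences on $X$ we put
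\begin{equation*}
 \norm{U}_{p,X}=\Big(h^d\sum_{\xi\in X}\abs{U(\xi)}^p\Big)^{1/p},\qquad w\cdot U=\sum_{\xi\in X}w_\xi U(\xi),
\end{equation*}
and functions are identified with their restrictions to $X$ in such expressions.

At scale $h=1$ we use the weighted norms
\begin{equation*}
 [w]_{x,\gamma}=\Big(\sum_{\xi\in X}\abs{w_\xi}^2\br{\xi-x}^{2\gamma}\Big)^{1/2},\qquad \norm{F}_{H^t_\gamma}=\norm{\br{\cdot}^\gamma F}_{H^t(\R^d)} .
\end{equation*}
The dual of $H^t_\gamma$ under $(F,G)=\int FG$ is $H^{-t}_{-\gamma}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
 \sum_{\xi}\abs{w_\xi}\br{\xi-x}^\tau\le C[w]_{x,\gamma}\qquad(\gamma>\tau+d/2).
\end{equation}
Fix a real $\eta\in C_c^\infty(B(0,1/(2\rho)))$ with $\eta(0)=1$, and let $JU=\sum_\xi U(\xi)\eta(\cdot-\xi)$. Then $JU=U$ on $X$, and for $t>d/2$,
\begin{equation}\label{eq:samp}
 \norm{JU}_{H^t_\gamma}\le C[U]_{0,\gamma},\qquad [F]_{0,\gamma}\le C\norm{F}_{H^t_\gamma},\qquad \Big\|\sum_\xi c_\xi\delta_\xi\Big\|_{H^{-t}_\gamma}\le C[c]_{0,\gamma}.
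\end{equation}
The second bound is the local Sobolev embedding, and the third is its dual. We also need Morrey's inequality for the first order Taylor polynomial $T_xF$:
\begin{equation}\label{eq:morrey}
 \sup_{B(x,r)}\abs{F-T_xF}\le Cr^{2-d/p}\norm{\nabla^2F}_{L^p(B(x,r))}.
\end{equation}

\subsection{Radial Basis Functions}
Fix a real number $\beta>d+2$, and let
\begin{equation*}
 \Phi(x)=\pm\begin{cases}\abs{x}^{\beta-d}\log\abs{x}, & \beta-d \text{ an even integer},\\ \abs{x}^{\beta-d}, & \text{otherwise}.\end{cases}
\end{equation*}
Then $\Phi\in C^2$, and with the proper sign its Fourier transform is a positive multiple of $\abs{\omega}^{-\beta}$ away from the origin. Put $m=\lfloor(\beta-d)/2\rfloor$. For real, finitely supported sequences $c,c'$ that annihilate $\Pi_m$,
\begin{equation}\label{eq:energy}
 \mathcal E(c,c'):=\sum_{\xi,\zeta}c_\xi c'_\zeta\Phi(\xi-\zeta)=C_\beta\int_{\R^d}\widehat c(\omega)\,\overline{\widehat{c'}(\omega)}\,\abs{\omega}^{-\beta}d\omega,
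\end{equation}
where $\widehat c(\omega)=\sum c_\xi e^{-i\omega\cdot\xi}$ and $C_\beta>0$, cf. \cite[Chapter 8]{wendland}.

Fix an integer $\ell\ge\max\{2,m\}$. On a finite $\Pi_\ell$-unisolvent set $Y$, any data $U$ have a unique interpolant of the form
\begin{equation*}
 I_YU=\sum_{\xi\in Y}c_\xi\Phi(\cdot-\xi)+P,\qquad P\in\Pi_\ell,\quad c \text{ annihilates }\Pi_\ell .
\end{equation*}
For $x\in Y$ and $\abs{\alpha}\le2$, the \emph{RBF-FD weights} $w^{\alpha,Y}$ are defined by
\begin{equation*}
 w^{\alpha,Y}\cdot U=\partial^\alpha(I_YU)(x).
\end{equation*}
They are exact on $\Pi_\ell$, and they depend continuously on the nodes as long as these remain distinct and unisolvent. Interpolation commutes with dilations, because a dilation changes $\sum c_\xi\Phi(\cdot-\xi)$ only by a constant factor and an element of $\Pi_\ell$. Hence dilating $Y$ by $h$ multiplies the weights by $h^{-\abs{\alpha}}$.

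Large stencils are uniformly unisolvent. There is a $K_*=K_*(d,\ell,\rho)\ge1$ such that, if $K\ge K_*$ and $X$ is $\rho$-uniform in $B(x,Kh)$, then
\begin{equation}\label{eq:gram}
 \int_{B(0,1/2)}\abs{P}^2\le CK^{-d}\sum_{\xi\in X\cap B(x,Kh)}\Big|P\Big(\frac{\xi-x}{Kh}\Big)\Big|^2,\qquad P\in\Pi_\ell .
\end{equation}
Indeed, replacing each point of $B(0,1/2)$ by the nearest rescaled node changes $P$ by at most $CK^{-1}\norm{P}_{L^2(B(0,1/2))}$.

All leading coefficient matrices below are real and symmetric, with eigenvalues in $[1/\mu,\mu]$. A constant is \emph{structural} if it depends only on $d,p,\beta,\ell,\rho,\mu$.

\section{Global Interpolation and Collocation}
In this section $X$ is $\rho$-uniform in $\R^d$, at scale $h=1$ unless stated otherwise. We need to interpolate with both $\Phi$ and $(\lambda-A)\Phi$, so we describe a kernel by the reciprocal of its Fourier transform.

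\subsection{Networks with Infinitely Many Centers}
An even function $\sigma\in C^\infty(\R^d\setminus\{0\})$ will be called a \emph{symbol of order $b>d$} if
\begin{equation}\label{eq:symb}
 \abs{\partial^\alpha\sigma(\omega)}\le C_\alpha\abs{\omega}^{b-\abs{\alpha}}\quad\text{for all }\alpha,\qquad \re\sigma(\omega)\ge c_0\abs{\omega}^{b+2}\br{\omega}^{-2},
\end{equation}
with $c_0>0$. Estimates will depend on $\sigma$ only through $b$ and these constants. Write $\sigma=\sigma_0+\sigma_1$, where $\sigma_0=\chi\sigma$ and $\chi\in C_c^\infty$ is even, takes values in $[0,1]$, and equals $1$ near the origin.

Let $\abs{\gamma}<b+d/2$, and put $\theta_T=\br{\cdot/T}^\gamma$ for $T\ge1$. By Proposition \ref{pr:mult}, the Fourier multiplier $\sigma(D)$ satisfies
\begin{equation}\label{eq:comm}
 \norm{\theta_T\sigma(D)\theta_T^{-1}-\sigma(D)}_{H^{b/2}\to H^{-b/2}}\le C/T .
\end{equation}
In particular, it extends to a bounded map $H^{b/2}_\gamma\to H^{-b/2}_\gamma$. The extension does not depend on $\gamma$, since $(\sigma(D)F,\phi)=(F,\sigma(D)\phi)$ for Schwartz functions $\phi$. We define $S_X^\sigma$ to be the space of all $s$ that belong to $H^{b/2}_\gamma$ for some $\abs{\gamma}<b+d/2$ and satisfy
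\begin{equation}\label{eq:net}
 \sigma(D)s=\sum_{\xi\in X}c_\xi\delta_\xi
\end{equation}
for some coefficients $c_\xi$.

\subsection{A Weighted Bernstein Inequality}
For Sobolev splines of integer order, the decay of Lagrange functions is known, cf. \cite{hnw}. Our operators are in general nonlocal and complex, so we obtain decay by conjugating with a slowly varying weight, in the manner of Combes and Thomas \cite{ct}.

\begin{proposition}\label{pr:interp}
Let $\sigma$ be a symbol of order $b$, and let $\abs{\gamma}<b+d/2$. If $[U]_{0,\gamma}<\infty$, there is a unique $s=I^\sigma U\in S^\sigma_X$ with $s=U$ on $X$, and
\begin{equation*}
 \norm{s}_{H^t_\gamma}\le C_{t,\gamma}[U]_{0,\gamma}\qquad(t<b-d/2).
\end{equation*}
\end{proposition}
\begin{proof}
Let $N_\gamma$ be the space of functions in $H^{b/2}_\gamma$ that vanish on $X$. Given $F\in N_0$, write $F=F_0+F_1$, where $\widehat F_0$ is the restriction of $\widehat F$ to $\abs{\omega}\le\delta\le1$. Comparing $F_0$ at each point with its value at a nearest node, and using $F_0=-F_1$ on $X$, we get
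\begin{equation*}
 \norm{F_0}_{L^2}\le C[F_0]_{0,0}+C\norm{\nabla F_0}_{H^d}\le C\norm{F_1}_{H^{b/2}}+C\delta\norm{F_0}_{L^2}.
\end{equation*}
For a small fixed $\delta$, this and \eqref{eq:symb} give $\norm{F}_{H^{b/2}}^2\le C\re(\sigma(D)F,\overline F)$. By \eqref{eq:comm}, the form $(\theta_T\sigma(D)\theta_T^{-1}F,\overline G)$ is then coercive on $N_0$ for a large fixed $T$. Multiplication by $\theta_T$ maps $N_\gamma$ onto $N_0$ and $N_0$ onto $N_{-\gamma}$. The Lax-Milgram lemma therefore gives a unique $s\in JU+N_\gamma$ such that $\sigma(D)s$ annihilates $N_{-\gamma}$, and $\norm{s}_{H^{b/2}_\gamma}\le C[U]_{0,\gamma}$.

For any $s\in H^{b/2}_\gamma$, the numbers $c_\xi=(\sigma(D)s,\eta(\cdot-\xi))$ satisfy $[c]_{0,\gamma}\le C\norm{s}_{H^{b/2}_\gamma}$, by \eqref{eq:samp} and duality. If $\sigma(D)s$ annihilates $N_{-\gamma}$, testing it on $\phi-J\phi$ for $\phi\in C_c^\infty$ proves \eqref{eq:net}. Conversely, if \eqref{eq:net} holds, the series converges in $H^{-b/2}_\gamma$ and so annihilates $N_{-\gamma}$. This proves existence. It also proves uniqueness, because the spaces $H^{b/2}_\gamma$ are nested.

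Finally, if $t-b<-d/2$, then
\begin{equation*}
 (1+\sigma_1(D))s=\sum_\xi c_\xi\delta_\xi+s-\sigma_0(D)s
\end{equation*}
has norm at most $C[U]_{0,\gamma}$ in $H^{t-b}_\gamma$. Proposition \ref{pr:mult}(a), applied to $(1+\sigma_1)^{-1}$ with $k=-b$, gives the estimate.
\end{proof}

Let $\abs{\alpha}<b-d$. Applying the proposition to $X-x$ with the weight $-\gamma$, and then the Sobolev embedding, we find sequences $w^\alpha(x)$ such that
\begin{equation}\label{eq:decay}
 \partial^\alpha I^\sigma U(x)=w^\alpha(x)\cdot U,\qquad [w^\alpha(x)]_{x,\gamma}\le C_\gamma\qquad(x\in\R^d,\ \gamma<b+d/2).
\end{equation}
Proposition \ref{pr:sums}(a) now gives a Marcinkiewicz-Zygmund inequality on the centers themselves:
\begin{equation}\label{eq:mz}
 \norm{I^\sigma U}_{L^p}\le C\norm{U}_{p,X}.
\end{equation}

From now on, $S_X$, $I$, and $w^\alpha(x)$ refer to $\sigma=\abs{\omega}^\beta$. They are defined at any scale by dilation, and \eqref{eq:decay} holds for $\abs{\alpha}\le2$.

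\begin{lemma}\label{lem:repr}
The space $S_X$ contains all polynomials of degree less than $\beta$ and all translates $\Phi(\cdot-\xi)$, $\xi\in X$. Hence $I$ reproduces these functions.
\end{lemma}
\begin{proof}
Each of these functions lies in $H^{\beta/2}_\gamma$ for $\gamma$ slightly larger than $-\beta-d/2$. For a Schwartz function $\phi$, the function $\sigma(D)\phi$ is $O(\br{x}^{-d-\beta})$ and its Fourier transform is $O(\abs{\omega}^\beta)$. Its moments of order less than $\beta$ therefore vanish, so $\sigma(D)$ annihilates the polynomials in question. Next, the Fourier transform of $\sigma(D)\Phi$ is constant away from the origin, so $\sigma(D)\Phi$ is a multiple of $\delta_0$ plus a polynomial. It is also homogeneous of degree $-d$, because $\Phi(r\,\cdot)-r^{\beta-d}\Phi$ is zero or a polynomial of degree $\beta-d$. The polynomial part must then vanish.
\end{proof}

\subsection{Collocation with Constant Coefficients}
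We can now solve the collocation equations for a frozen operator.

\begin{theorem}\label{thm:frozen}
Let $X$ be $\rho$-uniform in $\R^d$ at scale $h$, and let $A=\sum a_{jk}\partial_j\partial_k$ have constant coefficients. Suppose $\re\lambda\ge0$ and $0<\abs{\lambda}\le\Lambda h^{-2}$. For every finitely supported $f$ on $X$, there is an $s\in S_X$ with $(\lambda-A)s=f$ on $X$ and
\begin{equation*}
 \abs{\lambda}\norm{s}_{L^p}+\norm{\nabla^2s}_{L^p}\le C\norm{f}_{p,X},
\end{equation*}
where $C$ depends only on $\Lambda$ and structural constants. If $X$ and $A$ are invariant under an orthogonal reflection $R_0$, and $f\circ R_0=\epsilon f$ with $\epsilon=\pm1$, then we may take $s\circ R_0=\epsilon s$.
\end{theorem}
\begin{proof}
By dilation, assume $h=1$. Put $a(\omega)=\sum a_{jk}\omega_j\omega_k$ and $\vartheta=\arg\lambda\in[-\pi/2,\pi/2]$. The number $\lambda+a(\omega)$ has argument between $0$ and $\vartheta$ and modulus comparable to $\abs{\lambda}+\abs{\omega}^2$. Hence
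\begin{equation*}
 \sigma(\omega)=\frac{e^{i\vartheta/2}\abs{\omega}^\beta}{\lambda+a(\omega)}
\end{equation*}
has argument in $[-\pi/4,\pi/4]$ and is a symbol of order $\beta-2>d$, uniformly in $\lambda$. Let $v=I^\sigma f$ and $s=(\lambda-A)^{-1}v$. Then $s\in H^{\beta/2+1}\subset C^2$, and $(\lambda-A)s=f$ on $X$. Since $\abs{\omega}^\beta\widehat s=e^{-i\vartheta/2}\sigma\widehat v$, we have $s\in S_X$. Mikhlin's multiplier theorem gives $\abs{\lambda}\norm{s}_{L^p}+\norm{\nabla^2s}_{L^p}\le C\norm{v}_{L^p}$, and \eqref{eq:mz} bounds $\norm{v}_{L^p}$. In the symmetric case, replace $s$ by $(s+\epsilon\,s\circ R_0)/2$.
\end{proof}

\section{Finite Stencils}
Again let $X$ be $\rho$-uniform in $\R^d$. We compare the global weights at $x\in X$ with the RBF-FD weights on a stencil $Y$ such that
\begin{equation}\label{eq:sten}
 X\cap B(x,Kh)\subset Y\subset X\cap B(x,8Kh),\qquad K\ge K_* .
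\end{equation}
Since $\beta>4$, we can fix $\gamma_0$ with $2+d/2<\gamma_0<(\beta+d)/2$. We then fix $\tau<\beta$ so close to $\beta$ that it exceeds every integer less than $\beta$ and
\begin{equation*}
 \kappa:=\tau-\gamma_0-(\beta-d)/2>0 .
\end{equation*}
All constants in this section are structural. Until Corollary \ref{cor:sten}, we take $h=1$ and $x=0$, fix $\abs{\alpha}\le2$, and write $w=w^\alpha(0)$.

\subsection{Truncated Weights}
We first construct a formula on $Y$ that is close to $w$ and exact on $\Pi_\ell$. For $\abs{\alpha'}\le\ell$, let $P_{\alpha'}(y)=(y/K)^{\alpha'}$, and consider the defect
\begin{equation*}
 d_{\alpha'}=\partial^\alpha P_{\alpha'}(0)-\sum_{\xi\in Y}w_\xi P_{\alpha'}(\xi).
\end{equation*}
If $\abs{\alpha'}<\beta$, Lemma \ref{lem:repr} shows that $d_{\alpha'}=\sum_{\xi\notin Y}w_\xi P_{\alpha'}(\xi)$. If $\abs{\alpha'}\ge\beta$, the derivative vanishes and only the sum over $Y$ remains. In either sum, $\abs{P_{\alpha'}(\xi)}\le C\abs{\xi/K}^\tau$. By \eqref{eq:cs} and \eqref{eq:decay}, we have $\sum\abs{w_\xi}\br{\xi}^\tau\le C$, so $\abs{d_{\alpha'}}\le CK^{-\tau}$.

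By \eqref{eq:gram}, the Gram matrix $K^{-d}\sum_YP_{\alpha'}P_{\alpha''}$ has a uniformly bounded inverse. There is thus a real $Q\in\Pi_\ell$, with coefficients $O(K^{-\tau})$, such that
\begin{equation*}
 \widetilde w_\xi=w_\xi+K^{-d}Q(\xi/K)\quad(\xi\in Y),\qquad \widetilde w_\xi=0\quad(\xi\notin Y)
\end{equation*}
satisfies $\widetilde w\cdot P=\partial^\alpha P(0)$ on $\Pi_\ell$. The difference $e=w-\widetilde w$ annihilates $\Pi_m$. It equals $w$ outside $Y$ and is $O(K^{-d-\tau})$ on $Y$. Since $\tau>\beta-d$ and $[w]_{0,\tau+d/2}\le C$,
\begin{equation}\label{eq:e}
 \sum_\xi\abs{e_\xi}\br{\xi/K}^{\beta-d}\le CK^{-\tau},\qquad [e]_{0,\gamma_0}\le CK^{\gamma_0-d/2-\tau}\le CK^{-\kappa}.
\end{equation}

\subsection{Approximation of the Global Weights}
An energy estimate transfers these bounds to the RBF-FD weights.

\begin{theorem}\label{thm:weights}
If $Y$ satisfies \eqref{eq:sten}, then $[w^{\alpha,Y}-w]_{0,\gamma_0}\le CK^{-\kappa}$.
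\end{theorem}
\begin{proof}
The sequence $c=w^{\alpha,Y}-\widetilde w$ is real, is supported on $Y$, and annihilates $\Pi_\ell$. The network $g=\sum c_\xi\Phi(\cdot-\xi)$ is therefore reproduced by $I_Y$, and by Lemma \ref{lem:repr} it is also reproduced by $I$. Thus $w^{\alpha,Y}\cdot g=w\cdot g$, which means that
\begin{equation}\label{eq:orth}
 \mathcal E(c,c)=c\cdot g=e\cdot g .
\end{equation}

To estimate $g$, fix interpolation points $z_j$ for $\Pi_m$, with Lagrange polynomials $L_j$. Let $P\in\Pi_m$ interpolate $g$ at the points $Kz_j$. The sequence $c^y=\delta_y-\sum_jL_j(y/K)\delta_{Kz_j}$ annihilates $\Pi_m$, and $g(y)-P(y)=\mathcal E(c^y,c)$. By \eqref{eq:energy}, the form $\mathcal E$ is homogeneous of degree $\beta-d$ under dilation. With $z=y/K$, we get
\begin{align*}
 \mathcal E(c^y,c^y)&=K^{\beta-d}\Big(\sum_{j,k}L_j(z)L_k(z)\Phi(z_j-z_k)-2\sum_jL_j(z)\Phi(z-z_j)\Big)\\
 &\le CK^{\beta-d}\br{z}^{2(\beta-d)} .
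\end{align*}
Since $e\cdot P=0$, the Cauchy-Schwarz inequality for $\mathcal E$, together with \eqref{eq:e} and \eqref{eq:orth}, gives
\begin{equation*}
 \mathcal E(c,c)^{1/2}\le CK^{(\beta-d)/2-\tau}.
\end{equation*}

It remains to use the standard lower bound for the energy. By Fourier inversion, \eqref{eq:energy}, and \eqref{eq:samp},
\begin{equation*}
 [c]_{0,0}^2=c\cdot Jc\le C\mathcal E(c,c)^{1/2}\norm{Jc}_{H^{\beta/2}}\le C\mathcal E(c,c)^{1/2}[c]_{0,0}.
\end{equation*}
Hence $[c]_{0,\gamma_0}\le CK^{\gamma_0}[c]_{0,0}\le CK^{-\kappa}$. As $w^{\alpha,Y}-w=c-e$, the result follows from \eqref{eq:e}.
\end{proof}

\begin{corollary}\label{cor:sten}
Let the scale $h$ be arbitrary. For each $x$ in a set $X'\subset X$, let $Y_x$ satisfy \eqref{eq:sten} with a size $K_x\ge K\ge K_*$, and put $D^\alpha U(x)=w^{\alpha,Y_x}\cdot U$. Then
\begin{itemize}
\item[(a)] $\sum_\xi|w^{\alpha,Y_x}_\xi|\abs{\xi-x}^j\le Ch^{j-\abs{\alpha}}$ for $j=0,1,2$;
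\item[(b)] $\norm{D^\alpha U}_{p,X'}\le Ch^{-\abs{\alpha}}\norm{U}_{p,X}$;
\item[(c)] if $\abs{\alpha}=2$ and $s\in S_X\cap W^{2,p}(\R^d)$, then
\begin{equation*}
 \norm{\partial^\alpha s}_{p,X}\le C\norm{\nabla^2s}_{L^p},\qquad \norm{D^\alpha s-\partial^\alpha s}_{p,X'}\le CK^{-\kappa}\norm{\nabla^2s}_{L^p}.
\end{equation*}
\end{itemize}
The same holds, with $K=\infty$, for the global weights $w^\alpha(x)$.
\end{corollary}
\begin{proof}
Dilate to $h=1$. By \eqref{eq:decay} and Theorem \ref{thm:weights}, the local and global weights are bounded in $[\,\cdot\,]_{x,\gamma_0}$, and their difference is $O(K^{-\kappa})$. Part (a) follows from \eqref{eq:cs}, and part (b) from Proposition \ref{pr:sums}(a). For $\abs{\alpha}=2$, both sets of weights annihilate $\Pi_1$, and $\partial^\alpha s(x)=w^\alpha(x)\cdot s$. Thus (c) follows from Proposition \ref{pr:sums}(b).
\end{proof}

\section{The Discrete Problems}\label{sec:schemes}
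Let $L=\sum_{\abs{\alpha}\le2}a_\alpha(x)\partial^\alpha$ have smooth real coefficients and leading coefficient matrix $a(x)$. Given difference operators $D^\alpha$, we put
\begin{equation*}
 L_hU(x)=\sum_{\abs{\alpha}\le2}a_\alpha(x)D^\alpha U(x).
\end{equation*}
For RBF-FD, $D^\alpha U(x)=w^{\alpha,Y_x}\cdot U$. We assume that $Y_x$ contains all nodes in $B(x,K_xh)$ and lies in $B(x,2K_xh)$, where $K_0\le K_x\le K_1$. The lower bound $K_0$ will be a large structural constant, and $K_1$ is arbitrary but fixed. The common choice of the $n$ nearest nodes has this form, with $K_x$ comparable to $n^{1/d}$.

From here on, $C$ denotes structural constants. Constants $C'$, and the meaning of ``small $h$,'' may also depend on the domain, $L$, and $K_1$, but not on $h$ or $X$.

\subsection{Periodic Problems}
Let $\Omega=\R^d/\mathbb Z^d$, and let the nodes form a periodic set that is $\rho$-uniform in $\R^d$. The unknown $U$ is periodic, the equations are $L_hU=f$ at the nodes of one cell, and norms are taken over one cell. There are two schemes.
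\begin{itemize}
\item[(P)] RBF-FD, as above.
\item[(K)] Kansa's method, in which $D^\alpha U=\partial^\alpha IU$.
\end{itemize}
By uniqueness, $IU$ is periodic. Comparing Fourier coefficients in \eqref{eq:net} shows that
\begin{equation*}
 IU=\text{const}+\sum_\xi c_\xi\Phi_{\rm per}(\cdot-\xi),\qquad \sum_\xi c_\xi=0,\qquad \Phi_{\rm per}(x)=\sum_{k\ne0}\frac{e^{2\pi ik\cdot x}}{\abs{2\pi k}^\beta},
\end{equation*}
with $\xi$ ranging over one cell. Thus (K) collocates the equation at the centers of a periodic polyharmonic network.

\subsection{Boundary Value Problems}
The third scheme, (B), is RBF-FD for the problem
\begin{equation*}
 Lu=f\ \text{ in }\Omega,\qquad \mathcal Bu=g\ \text{ on }\partial\Omega,
\end{equation*}
where $\Omega$ is a bounded smooth domain with outer normal $\nu$. Either $\mathcal Bu=u$ and $\epsilon=-1$, or $\mathcal Bu=\partial_\nu u$ and $\epsilon=1$. We assume that $\nu(y)$ is an eigenvector of $a(y)$ for $y\in\partial\Omega$. The set $X\subset\Omega$ is $\rho$-uniform in $\Omega$, and $\dist(X,\partial\Omega)\ge h/\rho$.

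In a thin fixed collar of the boundary, define the reflection $R(y+t\nu(y))=y-t\nu(y)$. Let $\widetilde X$ consist of $X$ and the mirror images of its nodes in the collar. For small $h$, this set is $2\rho$-uniform in a fixed neighborhood of $\overline\Omega$. The stencils $Y_x$, $x\in X$, are taken from $\widetilde X$, so they involve only mirror nodes within $2K_1h$ of the boundary.

Values at mirror nodes are assigned by the classical method of compatibility conditions, cf. \cite{hbhs}. Let $\mathcal J$ be the set of $j\in\{0,\dots,\ell\}$ with $(-1)^j=-\epsilon$. For $x=y-t\nu(y)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 u(Rx)=\epsilon u(x)+2\sum_{j\in\mathcal J}\frac{t^j}{j!}\partial_\nu^ju(y)+O\big(t^{\ell+1}\norm{u}_{C^{\ell+1}}\big).
\end{equation}
By the eigenvector assumption, the principal symbol of $L$ on the boundary has the form $a_0\zeta^2+q(\zeta')$, where $\zeta$ and $\zeta'$ are the normal and tangential variables. Write $j=2k+i$, where $i\in\{0,1\}$ is the order of $\mathcal B$. Then $\zeta^j-\zeta^i(-q/a_0)^k$ is divisible by this symbol. Let $\mathcal F_j$ be a differential operator whose principal symbol is the quotient, and let $\mathcal G_j$ be a tangential operator with principal symbol $(-q/a_0)^k$. On the boundary we obtain
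\begin{equation}\label{eq:compat}
 \partial_\nu^ju=\mathcal F_jLu+\mathcal G_j\mathcal Bu+\mathcal C_ju\qquad(j\in\mathcal J),
\end{equation}
where $\mathcal C_j$ has order at most $j-1$. For $j\le1$ we take $\mathcal G_j=1$ and $\mathcal F_j=\mathcal C_j=0$. For instance, a solution of the Dirichlet problem for $\Delta$ satisfies $\partial_\nu^2u=f-\Delta_{\partial\Omega}\,g-(\operatorname{div}\nu)\partial_\nu u$.

Let $P_yU\in\Pi_\ell$ be the least squares fit to $U$ on $X\cap B(y,4K_*h)$. For small $h$, this ball contains a ball of radius $K_*h$ lying in $\Omega$, so \eqref{eq:gram} gives
\begin{equation}\label{eq:ls}
 \abs{\partial^\alpha P_yU(y)}\le Ch^{-\abs{\alpha}}\max_{X\cap B(y,4K_*h)}\abs{U} .
\end{equation}
Scheme (B) consists of the equations $L_hU=f$ on $X$, with mirror values
\begin{equation}\label{eq:ghost}
 U(Rx)=\epsilon U(x)+2\sum_{j\in\mathcal J}\frac{t^j}{j!}\big(\mathcal F_jf+\mathcal G_jg+\mathcal C_jP_yU\big)(y).
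\end{equation}

\subsection{The Matrices}
Each scheme is a square system $MU=f_h$, where the data have been moved to the right side. In (P) and (B), the number of nonzero entries per row is bounded. In (B), write $M=M_0+M_1$, where $M_0$ is obtained from the plain reflection $U(Rx)=\epsilon U(x)$. In (P) and (K), put $M_0=M$ and $M_1=0$, and regard boundary conditions as void.

\begin{lemma}\label{lem:M}
For small $h$, the following hold.
\begin{itemize}
\item[(a)] $\norm{MU}_{p,X}\le C_*h^{-2}\norm{U}_{p,X}$, where $C_*$ is structural and independent of $K_0$.
\item[(b)] $\norm{M_1F}_{p,X}\le C'h^{1/p}\norm{F}_{C^1(\overline\Omega)}$.
\item[(c)] If $\mathcal BF=0$, then $\norm{MF-LF}_{p,X}\le C'h^{1/p}\norm{F}_{C^3(\overline\Omega)}$.
\item[(d)] In (P) and (B), a solution $u$ of the continuous problem satisfies $\max_X\abs{Mu-f_h}\le C'h^{\ell-1}\norm{u}_{C^{\ell+1}(\overline\Omega)}$.
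\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:ls}, the term $t^j\mathcal C_jP_yU(y)$ is at most $C'h$ times the local maximum of $\abs{U}$. Hence $M_1$ has norm at most $C'h^{-1}$. Corollary \ref{cor:sten}(b), applied in (B) to the completion of $\widetilde X$, bounds the norm of $M_0$ by $Ch^{-2}+C'h^{-1}$. This proves (a).

Splitting $F$ into the constant $F(y)$ and the remainder, we get $\abs{t^j\mathcal C_jP_yF(y)}\le C'h^2\norm{F}_{C^1}$ for $j\ge2$. The entries of $M_1F$ are therefore at most $C'\norm{F}_{C^1}$. They vanish except at the $O(h^{1-d})$ nodes within $2K_1h$ of the boundary, which proves (b).

If $\mathcal BF=0$, the extension of $F$ by $F\circ R=\epsilon F$ is $C^{1,1}$. By Corollary \ref{cor:sten}(a), $\abs{M_0F}\le C'\norm{F}_{C^2}$ at the nodes near the boundary. At all other nodes, exactness on $\Pi_2$ gives $\abs{M_0F-LF}\le C'h\norm{F}_{C^3}$. In (K), this uses \eqref{eq:cs} and \eqref{eq:decay} with exponent $3<\beta$. This proves (c).

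For (d), extend $u$ to a $C^{\ell+1}$ function near $\overline\Omega$. By \eqref{eq:taylor}, \eqref{eq:compat}, and \eqref{eq:ls}, rule \eqref{eq:ghost} applied to $u$ returns $u(Rx)$ with error $O(h^{\ell+1})$. The weights are $O(h^{-2})$ and exact on $\Pi_\ell$, so (d) follows.
\end{proof}

\section{Stability and Convergence Theorems}
We measure the smoothness of a function on $X$ by the trace norm
\begin{equation*}
 \norm{U}_{2,p,X}=\inf\big\{\norm{F}_{W^{2,p}(\Omega)}:F=U\text{ on }X,\ \mathcal BF=0\big\}.
\end{equation*}
Since $p>d$, this norm controls the maximum of $U$ and of its difference quotients. Eigenvalues of $L$ are taken with the boundary condition $\mathcal Bu=0$.

\begin{theorem}\label{thm:stab}
There is a constant $K_0=K_0(d,p,\beta,\ell,\rho,\mu)$ with the following property. Let $M$ be the matrix of scheme (K), or of scheme (P) or (B) with stencil sizes in $[K_0,K_1]$. Let $Z\subset\mathbb C$ be a closed set that contains no eigenvalue of $L$ and has bounded intersection with the open left half-plane. Then there are $h_0,C'>0$, depending only on $\Omega,L,K_1,Z$ and structural constants, such that
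\begin{equation}\label{eq:main}
 (1+\abs{\lambda})\norm{U}_{p,X}+\norm{U}_{2,p,X}\le C'\norm{(\lambda-M)U}_{p,X}
\end{equation}
for all $h\le h_0$, all $\lambda\in Z$, and all $U$.
\end{theorem}

\begin{proof}
Write $\norm{\cdot}$ for $\norm{\cdot}_{p,X}$. It suffices to find, for every $f$ on $X$, a function $F$ with $\mathcal BF=0$ and
\begin{equation}\label{eq:param}
 \abs{\lambda}\norm{F}+\norm{F}_{W^{2,p}(\Omega)}\le C'\norm{f},\qquad \norm{(\lambda-M)F-f}\le\tfrac12\norm{f}.
\end{equation}
Repeating the construction on the residual and summing then solves $(\lambda-M)U=f$ with the bound in \eqref{eq:main}. The square matrix $\lambda-M$ is thus onto, so this solution is the only one. We put $\Lambda=2C_*$ and distinguish three ranges of $\lambda$.

\medskip\noindent\emph{Step 1: $\abs{\lambda}\ge\Lambda h^{-2}$.}
Interpolate $f/\lambda$ by the bumps $\eta((\cdot-\xi)/h)$, and call the result $F$. It vanishes near the boundary, and $\norm{F}_{W^{2,p}}\le Ch^{-2}\abs{\lambda}^{-1}\norm{f}$. Lemma \ref{lem:M}(a) gives \eqref{eq:param}.

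\medskip\noindent\emph{Step 2: $\re\lambda\ge0$ and $\lambda_0\le\abs{\lambda}\le\Lambda h^{-2}$.}
We use patches of a small size $H$. The parameters $K_0$, $H$, $\lambda_0\ge1$, and $h_0$ will be chosen in this order. Constants $C_H$ may depend on $H$ and on everything allowed for $C'$. We treat (B) first.

Choose a maximal $H$-separated subset of $\partial\Omega$, and surround its points by balls of radius $5H$. Also choose a maximal $H$-separated subset of $\{x\in\Omega:\dist(x,\partial\Omega)\ge4H\}$, and surround its points by balls of radius $H$. These balls $B_i$, with centers $z_i$, cover $\overline\Omega$, and the overlap of the balls $2B_i$ is bounded in terms of $d$. Write $f=\sum f_i$, where the $f_i$ have disjoint supports contained in $X\cap B_i$.

For an interior ball, let $\Theta_i$ be the identity. For a boundary ball, let $\pi_i$ be the orthogonal projection onto the tangent hyperplane at $z_i$, let $R_i$ be the reflection in that hyperplane, and define near $z_i$
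\begin{equation*}
 \Theta_i(y+t\nu(y))=\pi_i(y)+t\nu(z_i).
\end{equation*}
These maps are uniformly smooth, fix $z_i$, and have derivative equal to the identity there. Also $\Theta_i\circ R=R_i\circ\Theta_i$. Choose smooth cutoffs $0\le\psi_i\le1$, equal to $1$ on $B_i$ and supported in $2B_i$, that are functions of $\abs{\Theta_i-z_i}$. For boundary balls, $\psi_i\circ R=\psi_i$.

For small $H$ and $h$, the set $\Theta_i(\widetilde X)\cap4B_i$ is $4\rho$-uniform in $3B_i$. Complete it to a set $X_i$, using an $R_i$-invariant grid for boundary balls. Transfer $f_i$ to $X_i$ by $\Theta_i$, extend it with parity $\epsilon$ for boundary balls, and set it equal to zero elsewhere. Let $A_i$ be the principal part of $L$ frozen at $z_i$. For boundary balls it commutes with $R_i$, by the eigenvector assumption. Theorem \ref{thm:frozen} provides $s_i\in S_{X_i}$, of parity $\epsilon$ for boundary balls, such that
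\begin{equation}\label{eq:si}
\begin{gathered}
 \big((\lambda-A_i)s_i\big)(\Theta_ix)=f_i(x)\qquad(x\in X\cap2B_i),\\
 \abs{\lambda}\norm{s_i}_{L^p}+\norm{\nabla^2s_i}_{L^p}\le C\norm{f_i}.
\end{gathered}
\end{equation}
By the Gagliardo-Nirenberg inequality, with $\delta=(1-d/p)/2$,
\begin{equation}\label{eq:c1}
 \norm{s_i}_{C^1(\R^d)}\le C\abs{\lambda}^{-\delta}\norm{f_i}.
\end{equation}

Put $u_i=s_i\circ\Theta_i$ and $F=\sum\psi_iu_i$. The Sobolev inequality on balls of radius $h$ gives $\norm{F}\le C(\norm{F}_{L^p}+h^2\norm{\nabla^2F}_{L^p})$. Since $\abs{\lambda}h^2\le\Lambda$, the first inequality in \eqref{eq:param} follows from \eqref{eq:si}, with a constant $C_H$. Moreover, $F\circ R=\epsilon F$ within $2H$ of the boundary. Hence $\mathcal BF=0$, and $M_0F=L_hF$ for small $h$. The residual at $x\in X$ is therefore
\begin{equation}\label{eq:res}
 (\lambda-M_0)F(x)-f(x)=\sum_i\psi_i(x)e_i(x)-\sum_iL_hG_{i,x}(x),
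\end{equation}
where
\begin{equation*}
 e_i=(\lambda-L_h)u_i-f_i,\qquad G_{i,x}=(\psi_i-\psi_i(x))u_i .
\end{equation*}

If $Y_x$ misses the support of $\psi_i$, then $L_hG_{i,x}(x)=0$. Otherwise $Y_x\subset3B_i$, and on $Y_x$,
\begin{equation}\label{eq:G}
 \abs{G_{i,x}(\xi)-u_i(x)\nabla\psi_i(x)\cdot(\xi-x)}\le C_H\norm{s_i}_{C^1}\abs{\xi-x}^2 .
\end{equation}
Corollary \ref{cor:sten}(a) gives $\abs{L_hG_{i,x}(x)}\le C_H\norm{s_i}_{C^1}$. It also gives $\abs{D^\alpha u_i(x)}\le C'\norm{s_i}_{C^1}$ for $\abs{\alpha}\le1$ and $x\in X\cap2B_i$.

Now let $\abs{\alpha}=2$ and $x\in X\cap2B_i$. Put $x'=\Theta_ix$ and $Y'=\Theta_iY_x$. The stencil $Y'$ satisfies \eqref{eq:sten} in $X_i$, with size $K_x/2$. Corresponding points of $(Y_x-x)/h$ and $(Y'-x')/h$ differ by at most $C'H$. These configurations are bounded, separated, and uniformly unisolvent by \eqref{eq:gram}, so they lie in a compact family on which the weights are continuous. Consequently,
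\begin{equation*}
 \sum_{\xi\in Y_x}\big|w^{\alpha,Y_x}_\xi-w^{\alpha,Y'}_{\Theta_i\xi}\big|\le\varpi(H)h^{-2},
\end{equation*}
where $\varpi(H)\to0$ as $H\to0$, uniformly in $h$, $X$, $i$, and $x$. With $r=s_i-T_{x'}s_i$, we have
\begin{align*}
 D^\alpha u_i(x)-\partial^\alpha s_i(x')={}&\big(w^{\alpha,Y'}\cdot s_i-\partial^\alpha s_i(x')\big)+\sum_{\xi\in Y_x}\big(w^{\alpha,Y_x}_\xi-w^{\alpha,Y'}_{\Theta_i\xi}\big)r(\Theta_i\xi)\\
 &+D^\alpha\big((T_{x'}s_i)\circ\Theta_i\big)(x).
\end{align*}
As functions of $x$, the first term has norm at most $CK_0^{-\kappa}\norm{f_i}$ by Corollary \ref{cor:sten}(c), and the second has norm at most $C'\varpi(H)\norm{f_i}$ by \eqref{eq:morrey}. The third is bounded pointwise by $C'\norm{s_i}_{C^1}$. Replacing $a_\alpha(x)$ by $a_\alpha(z_i)$ in front of $\partial^\alpha s_i(x')$ costs at most $C'H\norm{f_i}$, again by Corollary \ref{cor:sten}(c). The equation in \eqref{eq:si} now yields
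\begin{equation*}
 \norm{\psi_ie_i}\le\big(CK_0^{-\kappa}+C'(\varpi(H)+H)\big)\norm{f_i}+C'\norm{s_i}_{C^1}.
\end{equation*}

We sum over $i$, using the bounded overlap and $\sum\norm{f_i}^p=\norm{f}^p$. Together with \eqref{eq:c1}, \eqref{eq:res}, and Lemma \ref{lem:M}(b), this gives
\begin{equation}\label{eq:small}
 \norm{(\lambda-M)F-f}\le\big(CK_0^{-\kappa}+C'(\varpi(H)+H)+C_H\lambda_0^{-\delta}\big)\norm{f}.
\end{equation}
The first constant is structural. Choosing $K_0$, then $H$, and then $\lambda_0$ makes each of the three terms at most $1/6$, and \eqref{eq:param} follows for small $h$.

For (P) and (K), cover the torus by balls of radius $H<1/16$ and lift each to $\R^d$. Take $\Theta_i$ to be the identity and $X_i$ to be the full periodic node set, and let $F$ be the periodization of $\sum\psi_is_i$. In the $i$th terms of \eqref{eq:res}, represent $x$ in the unit cell centered at $z_i$, and add the other periodic copies of $\psi_is_i$ to $G_{i,x}$. These copies vanish for $\abs{\xi-x}\le1/4$, so \eqref{eq:G} holds for all $\xi\in\R^d$. The same estimates give \eqref{eq:small} with $\varpi=0$, and in (K) the term $K_0^{-\kappa}$ is absent.

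\medskip\noindent\emph{Step 3: the remaining $\lambda\in Z$.}
These lie in a fixed compact set that contains no eigenvalue of $L$. By Step 2 at the point $\lambda_0$, there is an $F_1$ with
\begin{equation*}
 (\lambda_0-M)F_1=f,\qquad \mathcal BF_1=0,\qquad \norm{F_1}_{W^{2,p}(\Omega)}\le C'\norm{f}.
\end{equation*}
Let $F_2$ solve $(\lambda-L)F_2=(\lambda_0-\lambda)F_1$ with $\mathcal BF_2=0$. By the Fredholm alternative and elliptic regularity \cite{adn}, uniformly on the compact set,
\begin{equation*}
 \norm{F_2}_{C^3(\overline\Omega)}\le C'\norm{F_2}_{W^{4,p}(\Omega)}\le C'\norm{f}.
\end{equation*}
For $F=F_1+F_2$, the residual is $(\lambda-M)F-f=LF_2-MF_2$. Its norm is at most $C'h^{1/p}\norm{f}$ by Lemma \ref{lem:M}(c). This proves \eqref{eq:param} for small $h$.
\end{proof}

A lower bound on the stencil size in terms of $\rho$ cannot be dispensed with. Suppose the nodes form tight unisolvent clusters of $n$ points, which is compatible with quasi-uniformity for large $\rho$, and each stencil consists of the $n$ nearest nodes. For $L=\Delta$, the indicator function of any interior cluster then lies in the kernel of $M$.

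Stability and consistency now combine to give convergence.

\begin{theorem}\label{thm:conv}
Suppose $0$ is not an eigenvalue of $L$, let $u$ solve the continuous problem, and let the stencil sizes lie in $[K_0,K_1]$. For small $h$, each of the three schemes has a unique solution $U$. For (P) and (B),
\begin{equation*}
 \max_X\abs{U-u}+\norm{U-u}_{2,p,X}\le C'h^{\ell-1}\norm{u}_{C^{\ell+1}(\overline\Omega)}.
\end{equation*}
For (K) and every non-integer $t$ with $2<t<\beta$,
\begin{equation*}
 \norm{IU-u}_{L^\infty}+\norm{U-u}_{2,p,X}\le C'_th^{t-2}\norm{u}_{C^t}.
\end{equation*}
\end{theorem}
\begin{proof}
Theorem \ref{thm:stab} with $Z=\{0\}$ shows that $M$ is invertible and that
\begin{equation*}
 \max_X\abs{U-u}+\norm{U-u}_{2,p,X}\le C'\max_X\abs{Mu-f_h}.
\end{equation*}
The first estimate follows from Lemma \ref{lem:M}(d). For (K), subtract from $u$ its Taylor polynomial of degree $\lfloor t\rfloor$ at $x$. Lemma \ref{lem:repr}, \eqref{eq:cs}, and \eqref{eq:decay} give
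\begin{equation*}
 \abs{\partial^\alpha(Iu-u)(x)}\le C_th^{t-\abs{\alpha}}\norm{u}_{C^t}\qquad(x\in\R^d,\ \abs{\alpha}\le2).
\end{equation*}
This bounds both $Mu-f_h$ and $Iu-u$. Finally, $\norm{I(U-u)}_{L^\infty}\le C\max_X\abs{U-u}$ by \eqref{eq:cs} and \eqref{eq:decay}.
\end{proof}

The dependence on $\lambda$ in \eqref{eq:main} also gives stability of the semidiscrete equation $U'=MU$.

\begin{corollary}\label{cor:heat}
Let $M$ be as in Theorem \ref{thm:stab}, and suppose that all eigenvalues of $L$ have negative real part. For small $h$, the same is true of $M$, and there is a $c>0$, independent of $h$ and $X$, such that
\begin{equation*}
 \norm{e^{tM}U}_{p,X}\le C'e^{-ct}\norm{U}_{p,X}\qquad(t\ge0).
\end{equation*}
\end{corollary}
\begin{proof}
Take $Z=\{\re\lambda\ge0\}$. By a Neumann series, the bound $C'/(1+\abs{\lambda})$ for the resolvent extends to a region $\re\lambda\ge-2c(1+\abs{\operatorname{Im}\lambda})$. Thus $M+c$ is sectorial with uniform constants, and the Cauchy integral for $e^{t(M+c)}$ is uniformly bounded.
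\end{proof}

\appendix
\section{Fourier Multipliers and Weights}
The following estimates show that a multiplier almost commutes with the weight $\theta_T=\br{\cdot/T}^\gamma$ when $T$ is large. Taking $T=1$ gives boundedness on the corresponding weighted spaces.

\begin{proposition}\label{pr:mult}
Let $T\ge1$.
\begin{itemize}
\item[(a)] If $\abs{\partial^\alpha\varphi(\omega)}\le C_\alpha\br{\omega}^{k-\abs{\alpha}}$ for all $\alpha$, then for all real $t$ and $\gamma$,
\begin{equation*}
 \norm{\theta_T\varphi(D)\theta_T^{-1}-\varphi(D)}_{H^t\to H^{t-k}}\le C/T .
\end{equation*}
\item[(b)] If $\sigma$ is a symbol of order $b$ and $\abs{\gamma}<b+d/2$, then
\begin{equation*}
 \norm{\theta_T\sigma_0(D)\theta_T^{-1}-\sigma_0(D)}_{L^2\to L^2}\le C/T .
\end{equation*}
\end{itemize}
\end{proposition}
\begin{proof}
For (a), choose an integer $N$ with $2N\ge\abs{\gamma}+1$. By Peetre's inequality, the function
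\begin{equation*}
 c(x,y)=\big(\theta_T(x)/\theta_T(y)-1\big)\br{x-y}^{-2N}
\end{equation*}
and each of its derivatives are $O(1/T)$. After integration by parts in $\omega$, the operator in (a) has the amplitude $c(x,y)(1-\Delta_\omega)^N\varphi(\omega)$. This is a standard amplitude of order $k$ with seminorms $O(1/T)$. The claim follows from the Sobolev continuity of pseudodifferential operators, cf. \cite[Chapter VI]{stein}.

For (b), a dyadic decomposition in $\omega$ and \eqref{eq:symb} show that the convolution kernel of $\sigma_0(D)$ is $O(\br{x}^{-d-b})$. The kernel to be estimated is therefore at most
\begin{equation*}
 C\br{x-y}^{-d-b}\abs{\theta_T(x)/\theta_T(y)-1}.
\end{equation*}
Where $\br{x/T}/\br{y/T}\in[1/2,2]$, the last factor is at most $C\abs{x-y}/T$, and Young's inequality applies. Elsewhere, let $z$ be the one of $x,y$ with larger norm, and let $z'$ be the other. Then $\abs{z}\ge T$ and $\abs{x-y}\ge\abs{z}/2$. Choose $\gamma'$ with $\max\{\abs{\gamma},d/2\}<\gamma'<b+d/2$. The square of the Hilbert-Schmidt norm of this part of the kernel is at most
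\begin{equation*}
 C\int_{\abs{z}\ge T}\abs{z}^{2\gamma'-2d-2b}dz\int_{\R^d}(T+\abs{z'})^{-2\gamma'}dz'\le CT^{-2b}.\qedhere
\end{equation*}
\end{proof}

\section{Weighted Sums over Separated Sets}
This proposition converts bounds on the individual rows of a matrix into operator bounds. The set $X$ is $\rho$-uniform at scale $1$, and $X'\subset X$.

\begin{proposition}\label{pr:sums}
Let $r_x$ be sequences on $X$ with $[r_x]_{x,\gamma}\le1$.
\begin{itemize}
\item[(a)] If $\gamma>d/2$, then $x\mapsto r_x\cdot U$ has norm at most $C\norm{U}_{p,X}$, in $\ell_p(X')$ if $x$ ranges over $X'$, and in $L^p$ if $x$ ranges over $\R^d$. For periodic $X$ and $U$, the same holds with norms taken over one cell.
\item[(b)] If $\gamma>2+d/2$ and each $r_x$ annihilates $\Pi_1$, then $\norm{r_x\cdot F}_{p,X'}\le C\norm{\nabla^2F}_{L^p}$ for $F\in W^{2,p}(\R^d)$.
\end{itemize}
\end{proposition}
\begin{proof}
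We have $\abs{r_x\cdot U}^2\le\sum_\xi\br{\xi-x}^{-2\gamma}\abs{U(\xi)}^2$. The kernel on the right has bounded sums, or integrals, in each variable, and so does its periodization. Schur's test with exponent $p/2>1$ proves (a).

For (b), subtract $T_xF$, split the sum into dyadic shells about $x$, and apply \eqref{eq:morrey}. This gives
\begin{equation*}
 \abs{r_x\cdot F}\le C\sum_{j\ge0}2^{j(d/2-\gamma)}2^{j(2-d/p)}\norm{\nabla^2F}_{L^p(B(x,2^j))}.
\end{equation*}
The balls $B(x,2^j)$, $x\in X'$, overlap at most $C2^{jd}$ times. The $\ell_p$ norm of the $j$th term is therefore at most $C2^{j(2+d/2-\gamma)}\norm{\nabla^2F}_{L^p}$, and these bounds are summable.
\end{proof}

\end{document}
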